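\documentclass[12pt]{amsart}

\usepackage{hyperref}
\usepackage{amsmath, amssymb, amsthm}

\def\R{\mathbb{R}}
\def\calF{\mathcal{F}}
\def\calR{\mathcal{R}}
\def\one{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}

\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
  {\endinnercustomthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\title{Generic Rigidity of Convex Polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
    A convex polytope is rigid if it cannot be deformed while its edges keep their lengths and its facets stay flat. Himmelmann, Schulze and Winter conjectured that generic convex polytopes of dimension $d \geq 3$ are rigid, and proved this for $d = 3$. We prove the conjecture in all dimensions. In fact, every convex polytope of dimension $d \geq 3$ becomes first-order rigid after a generic projective transformation.
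\end{abstract}

\maketitle

\section{Introduction}

Let $P \subset \R^d$ be a convex polytope of dimension $d$ with vertices $p_i$, $i \in V$. Suppose the vertices move continuously, so that each edge keeps its length and the vertices of each facet remain in a common hyperplane. We say that $P$ is \textit{rigid} if every such motion comes from isometries of $\R^d$. Note that the faces are allowed to change shape, so Cauchy's theorem does not apply. For example, a cube can be sheared through a family of parallelepipeds.

In 2025, Himmelmann, Schulze and Winter studied this notion in \cite{HSW}. They constructed families of polytopes which are not rigid, and conjectured that all such polytopes are exceptional.

\begin{conjecture}[\cite{HSW}]
    \label{conj}
    For $d \geq 3$, a generic realization of a convex $d$-polytope is rigid.
\end{conjecture}

Formally, a \textit{flex} of $P$ is a list of vectors $u_i \in \R^d$, $i \in V$, with
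\[
    \ip{u_j - u_i}{p_j - p_i} = 0 \quad \text{for every edge } ij.
\]
All flexes in this paper are infinitesimal. A flex is \textit{trivial} if $u_i = Ap_i + t$ for a skew symmetric matrix $A$ and a vector $t$. It is \textit{flat} if for every facet, with normal vector $n$, the numbers $\ip{u_i}{n}$ at the vertices of that facet are the values of an affine function. We say that $P$ is \textit{first-order rigid} if every flat flex is trivial. By the implicit function theorem, this implies that $P$ is rigid.

The \textit{realization space} $\calR(P) \subset (\R^d)^V$ is the set of vertex lists of convex polytopes with the same labeled face lattice as $P$. A realization is \textit{generic} if it is a generic point of an irreducible component of the Zariski closure of $\calR(P)$. We prove Conjecture \ref{conj} in the following form.

\begin{theorem}
    \label{thm:generic}
    Let $P$ be a convex polytope of dimension $d \geq 3$. The first-order rigid realizations are open and dense in $\calR(P)$. The other realizations lie in an algebraic set, defined over $\mathbb{Q}$, which contains no irreducible component of the Zariski closure of $\calR(P)$.
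\end{theorem}

Generic rigidity for $d = 3$ is the main theorem of \cite{HSW}, and as far as we know the conjecture was open for all $d \geq 4$. One cannot simply apply the case $d = 3$ to each $3$-face, because the faces of a generic polytope need not be generic. Already for $d = 4$, the shape of a face cannot be prescribed and realization spaces can be arbitrarily complicated, see \cite{RG}. However, projective transformations are always available, and we show that they are enough.

Write $\hat p_i = (p_i, 1)$. An invertible $(d+1) \times (d+1)$ matrix $T$ is \textit{admissible} if $T \hat p_i = w_i (p_i', 1)$ with $w_i > 0$ for all $i$. In this case the points $p_i'$ are the vertices of a realization $T(P)$.

\begin{theorem}
    \label{thm:projective}
    For every convex polytope $P$ of dimension $d \geq 3$, there is a nonzero polynomial $\Phi$ in the entries of a $(d+1) \times (d+1)$ matrix such that $T(P)$ is first-order rigid whenever $T$ is admissible and $\Phi(T) \neq 0$.
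\end{theorem}

Our method comes from the study of domes over curves. Anan'in and Korshunov showed in \cite{AK} that the boundary of a deforming triangulated surface moves in an isotropic subset of the symplectic space of polygons. Miranda extended this in \cite{Mir} to surfaces with several boundary components, and used it to obstruct cobordisms between curves. We regard the edge graph of a $3$-polytope as such a surface, with no triangles and with one boundary component for each face. Its flexes give one isotropic subspace, the flatness conditions give a second, and rigidity asks that the two meet trivially. In place of the dimension count in \cite{Mir}, we use isotropy to obtain a symmetric bilinear form whose kernel contains this intersection. Then we show that the form is nondegenerate near a singular limit of projective transformations.

In this limit the form is given by a matrix of Lov\'asz \cite{Lov}, which has exactly one negative eigenvalue. That matrix was applied to the rigidity of coned polytopes by Winter in \cite{Win}. The way we remove the negative direction follows Connelly, Gortler, Theran and Winter \cite{CGTW}. It uses the three dimensional case of their weak stress-flex conjecture, which was proved by Pachyli, Prosanov and Winter in \cite{PPW}, and which also follows from our computation. We show in \S\ref{sub-stress} that the strong stress-flex conjecture holds for spheres in $\R^3$ and fails in $\R^4$.

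\subsection*{Outline of the paper}
Section 2 is elementary, and reduces the problem to a statement about pyramids over the faces of a $3$-polytope. In Section 3 we recall the isotropy theorem and construct the symmetric form. In Section 4 we show that the form is nondegenerate and prove Theorems \ref{thm:generic} and \ref{thm:projective}. Section 5 contains some further results and remarks.

\subsection*{Notation}
A function $h$ on the vertices of a face $f$ is \textit{affine on $f$} if $h_i = \ip{c}{p_i} + c_0$ for some $c$ and $c_0$. A function $h \in \R^V$ is \textit{linear} if $h_i = \ip{c}{p_i}$ for all $i$, and $\one \in \R^V$ is the constant function $1$. For a vector $n$, we write $hn$ for the list of vectors $h_i n$.

When $d = 3$ we place the origin in the interior of $P$. Each facet $f$ then has a unique normal vector $n_f$ with $\ip{n_f}{p_i} = 1$ for $i \in f$, and we orient its boundary counterclockwise as seen from outside. Let $e_1, e_2, e_3$ be the standard basis, and let $\Pi$ be the orthogonal projection onto the plane $H$ spanned by $e_1$ and $e_2$.

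\section{Rigidity reduces to pyramids in dimension three}

In this section we make two reductions. We pass from $P$ to its $3$-faces, and then we express the effect of a projective transformation without moving the polytope. First, we check that first-order rigidity is a rank condition.

\begin{lemma}
    \label{lemma:rank}
    There is a matrix $R(p)$, whose entries are integer polynomials in $p \in (\R^d)^V$, such that for every $p \in \calR(P)$ the kernel of $R(p)$ is the space of flat flexes. Thus $p$ is first-order rigid if and only if some minor of $R(p)$ of size $d|V| - \binom{d+1}{2}$ is nonzero.
\end{lemma}

\begin{proof}
    Let $R$ be the Jacobian of the squared edge lengths, together with the determinants $\det(\hat p_{i_0}, \dotsc, \hat p_{i_d})$ for all $(d+1)$-tuples of vertices of a common facet. The edge rows define the flexes.

    Fix a facet $f$ with unit normal $n$, and choose orthonormal coordinates in which it lies in a coordinate hyperplane. The matrix with columns $\hat p_i$, $i \in f$, has one zero row, and its other $d$ rows are a basis for the affine functions on $f$. The derivative of a maximal minor in the direction $u$ is obtained by replacing the zero row with $(\ip{u_i}{n})_{i \in f}$. All of these derivatives vanish exactly when the new row is affine on $f$.

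    Finally, the trivial flexes are flat and form a space of dimension $\binom{d+1}{2}$.
\end{proof}

For the next step we use Whiteley's extension of the Cauchy--Dehn theorem, see \cite{Whi}. It states that for a convex polytope of dimension $d \geq 3$, the bar framework formed by the edges and a triangulation of each $2$-face by diagonals is infinitesimally rigid in $\R^d$. In particular, a flex is trivial if $\ip{u_j - u_i}{p_j - p_i} = 0$ whenever $i$ and $j$ lie in a common $2$-face.

\begin{lemma}
    \label{lemma:faces}
    Let $d \geq 4$. If every $3$-face of $P$ is first-order rigid in its own affine span, then $P$ is first-order rigid.
\end{lemma}

\begin{proof}
    Let $u$ be a flat flex, and let $f$ be a $2$-face. Every vector $\nu$ orthogonal to $f$ is a linear combination of normals of facets containing $f$. Hence $\ip{u_i}{\nu}$ is affine on $f$.

    Now let $F$ be a $3$-face, and project the vectors $u_i$, $i \in F$, orthogonally onto the direction space of $F$. The result is a flex of $F$. It is flat by the previous paragraph, so it is trivial. Therefore $\ip{u_j - u_i}{p_j - p_i} = 0$ for all $i, j \in F$. Every $2$-face lies in a $3$-face, so $u$ is trivial by Whiteley's theorem.
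\end{proof}

From now on $d = 3$, until the proofs of the main theorems. Let $\mathbf{z} = (z_f)$ be a list of points in $\R^3$, one for each facet, with $z_f$ not in the plane of $f$. We say that a flex $u$ is \textit{$\mathbf{z}$-flat} if $\ip{u_i}{p_i - z_f}$ is affine on $f$ for every facet $f$. Equivalently, $u$ extends to a flex of the framework obtained by building a pyramid with apex $z_f$ over each facet. Flatness is the limiting case where each apex goes to infinity in the direction of $n_f$.

The next lemma uses the classical projective invariance of flexes, see e.g. \cite{Izm09}. Flatness is not projectively invariant, and this gives us the freedom to move the apexes.

\begin{lemma}
    \label{lemma:projective}
    Suppose that for some $\epsilon > 0$ and $z_f = -\epsilon \Pi n_f$, every $\mathbf{z}$-flat flex of $P$ is trivial. Then the matrices $T$ for which $T(P)$ is first-order rigid are dense in the set of admissible matrices.
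\end{lemma}

\begin{proof}
    Given a flex $u$, define linear functionals on $\R^3 \times \R$ by $\varphi_i(v, s) = \ip{u_i}{v - s p_i}$. This identifies the flexes of $P$ with the lists of functionals satisfying
    \begin{equation}
        \label{eq:homogeneous}
        \varphi_i(\hat p_i) = 0 \ \text{ for all } i, \qquad \varphi_i(\hat p_j) + \varphi_j(\hat p_i) = 0 \ \text{ for all edges } ij.
    \end{equation}
    Let $\hat n_f = (-n_f, 1)$, which is orthogonal to $\hat p_i$ for $i \in f$. For a symmetric $4 \times 4$ matrix $G$, let $\calF(G)$ be the space of solutions of \eqref{eq:homogeneous} such that $\varphi_i(G \hat n_f)$ is affine on $f$ for every $f$. This is a linear system whose coefficients are polynomials in $G$. Hence the set $Z$ of all $G$ with $\dim \calF(G) > 6$ is algebraic.

    For $G_0 = \operatorname{diag}(\epsilon, \epsilon, 0, 1)$ we have $G_0 \hat n_f = (z_f, 1)$, so $\varphi_i(G_0 \hat n_f) = -\ip{u_i}{p_i - z_f}$. Thus $\calF(G_0)$ is the space of $\mathbf{z}$-flat flexes, and $G_0 \notin Z$ by hypothesis. Note that $G_0 = B_0 B_0^\top$ for a real $4 \times 3$ matrix $B_0$. So the $4 \times 3$ matrices $B$ with $BB^\top \in Z$ form a proper algebraic subset, which is nowhere dense.

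    Now let $T$ be admissible with $T \hat p_i = w_i \hat p_i'$, and let $B$ consist of the first three columns of $T^{-1}$. Setting $\varphi_i' = w_i^{-1} \varphi_i \circ T^{-1}$ gives $\varphi_i'(\hat p_j') = \varphi_i(\hat p_j)/(w_i w_j)$. This is an isomorphism $u \mapsto u'$ from the flexes of $P$ to the flexes of $T(P)$. The vector $(T^{-1})^\top \hat n_f$ is orthogonal to $\hat p_i'$ for $i \in f$. So its first three coordinates $N_f = B^\top \hat n_f$ form a normal vector to the corresponding facet of $T(P)$, and
    \[
        \ip{u_i'}{N_f} = \varphi_i'(N_f, 0) = w_i^{-1} \varphi_i(BB^\top \hat n_f).
    \]
    The affine functions of $p_i'$ are exactly the affine functions of $p_i$ divided by $w_i$. Hence the space of flat flexes of $T(P)$ is isomorphic to $\calF(BB^\top)$, and $T(P)$ is first-order rigid when $BB^\top \notin Z$. The map $T \mapsto B$ is open, so this holds for a dense set of $T$.
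\end{proof}

\section{Spaces of polygons and pyramids}

This section constructs the symmetric form which we use to rule out $\mathbf{z}$-flat flexes. We only need the tangent spaces to the spaces of polygons, so we work with these directly. For the global theory see \cite{KM}, \cite{AK} and \cite{Mir}.

A \textit{polygon} $\gamma$ is a cyclic list of points $p_i \in \R^3$ in which consecutive points are distinct. Flexes and trivial flexes of a polygon, or of any graph with vertices in $\R^3$, are defined as before. For two flexes $u, v$ of $\gamma$, let
\[
    \omega_\gamma(u, v) := \sum_{ij \in \gamma} \frac{\det(u_j - u_i,\ v_j - v_i,\ p_j - p_i)}{|p_j - p_i|^2},
\]
where the sum is over the oriented edges of $\gamma$. This skew symmetric form induces the symplectic form of Kapovich and Millson on the moduli space of polygons with fixed edge lengths.

\begin{lemma}
    \label{lemma:trivial}
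    If $v$ is trivial, then $\omega_\gamma(u, v) = 0$ for every flex $u$.
\end{lemma}

\begin{proof}
    Write $v_i = r \times p_i + t$, and let $e = p_j - p_i$ for an edge $ij$. Then $v_j - v_i = r \times e$ and $(r \times e) \times e = \ip{r}{e} e - |e|^2 r$. Since $u_j - u_i$ is orthogonal to $e$, the edge contributes $-\ip{u_j - u_i}{r}$. These terms sum to zero around $\gamma$.
\end{proof}

The following is the isotropy theorem, stated at the level of flexes. It is due to Anan'in and Korshunov for $k = 1$, see \cite[Theorem 4.3]{AK}, and to Miranda in general, see \cite[Theorem 4.1]{Mir}. We include the short proof.

\begin{theorem}
    \label{thm:isotropic}
    Consider a closed oriented surface divided into polygonal cells, with vertices placed in $\R^3$ so that adjacent vertices are distinct. Suppose that every cell other than $\gamma_1, \dotsc, \gamma_k$ is a nondegenerate triangle. Then any two flexes $u, v$ of the edge graph satisfy
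    \[
        \omega_{\gamma_1}(u, v) + \dotsb + \omega_{\gamma_k}(u, v) = 0.
    \]
\end{theorem}

\begin{proof}
    Reversing an edge changes the sign of its term, and the cells traverse each edge once in each direction. So the sum of $\omega_\gamma(u, v)$ over all cells is zero. Every flex of a nondegenerate triangle is trivial, so the triangles contribute nothing by Lemma \ref{lemma:trivial}.
\end{proof}

We return to the polytope $P$, and write $\omega_f$ for the form of the boundary polygon of a facet $f$. For any function $h$ on the vertices of $f$, the list $h n_f$ is a flex of this polygon. If $h$ is affine on $f$, then this flex is trivial. Indeed, the plane of $f$ misses the origin, so $h_i = \ip{c}{p_i}$ for some $c$, and $h_i n_f = (n_f c^\top - c n_f^\top) p_i + c$.

Fix a list of apexes $\mathbf{z}$. For flexes $u, v$ of $P$, define
\begin{equation}
    \label{eq:form}
    h_f(u)_i := \frac{\ip{u_i}{p_i - z_f}}{1 - \ip{n_f}{z_f}}, \qquad
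    S_{\mathbf{z}}(v, u) := \sum_f \omega_f\big(v,\ h_f(u) n_f\big).
\end{equation}

\begin{lemma}
    \label{lemma:symmetric}
    The bilinear form $S_{\mathbf{z}}$ is symmetric. Its kernel contains all $\mathbf{z}$-flat flexes, and in particular all trivial flexes.
\end{lemma}

\begin{proof}
    Let $\tilde u = u - h_f(u) n_f$. This is a flex of the polygon $f$, and $\ip{\tilde u_i}{p_i - z_f} = 0$ for $i \in f$. Hence it extends to a flex of the pyramid over $f$ which fixes the apex $z_f$. The same holds for $\tilde v = v - h_f(v) n_f$. Theorem \ref{thm:isotropic} for this pyramid, with its base as the only exceptional cell, gives $\omega_f(\tilde v, \tilde u) = 0$. Also $\omega_f(h n_f, h' n_f) = 0$ for all $h, h'$, because each determinant has two parallel columns. Expanding $\omega_f(\tilde v, \tilde u)$, we get
    \[
        \omega_f(v, u) = \omega_f\big(v, h_f(u) n_f\big) - \omega_f\big(u, h_f(v) n_f\big).
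    \]
    Now we sum over $f$. The left side vanishes by Theorem \ref{thm:isotropic} for the boundary of $P$, with all facets as exceptional cells. Thus $S_{\mathbf{z}}(v, u) = S_{\mathbf{z}}(u, v)$.

    If $u$ is $\mathbf{z}$-flat, then each $h_f(u) n_f$ is a trivial flex of $f$, so $S_{\mathbf{z}}(v, u) = 0$ by Lemma \ref{lemma:trivial}. A trivial flex $u_i = Ap_i + t$ is $\mathbf{z}$-flat because $\ip{Ap_i}{p_i} = 0$.
\end{proof}

We also need the matrix of Lov\'asz. Let $ij$ be an oriented edge of the facet $f$, and let $g$ be the other facet containing it. The vector $n_f - n_g$ is orthogonal to $p_i$ and $p_j$, so
\begin{equation}
    \label{eq:kappa}
    n_f - n_g = \kappa_{ij}\, p_i \times p_j
\end{equation}
for a number $\kappa_{ij} = \kappa_{ji}$. Pairing with a vertex of $f$ not in $g$ shows that $\kappa_{ij} > 0$. The left sides of \eqref{eq:kappa} sum to zero around the vertex $i$, so $\sum_j \kappa_{ij} p_j = \mu_i p_i$ for some $\mu_i$. Let $M$ be the symmetric matrix with $M_{ii} = \mu_i$, with $M_{ij} = -\kappa_{ij}$ on edges, and with zeros elsewhere. The following is proved in \cite{Lov}, see also \cite{Izm10}.

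\begin{theorem}[Lov\'asz]
    \label{thm:lovasz}
    The matrix $M$ has exactly one negative eigenvalue, counted with multiplicity, and its kernel is the three dimensional space of linear functions.
\end{theorem}

\begin{lemma}
    \label{lemma:lorentz}
    If $\one^\top M h = 0$, then $h^\top M h \geq 0$, with equality exactly when $h$ is linear.
\end{lemma}

\begin{proof}
    Let $f$ be a facet containing $i$. Since $\sum_j M_{ij} p_j = 0$, we have
    \[
        (M \one)_i = \sum_j M_{ij} \big(1 - \ip{n_f}{p_j}\big) = -\sum_{j \sim i} \kappa_{ij} \big(1 - \ip{n_f}{p_j}\big) < 0,
    \]
    because some neighbor of $i$ is not in $f$. So $\one^\top M \one < 0$. By Theorem \ref{thm:lovasz}, the form induced on $\R^V / \ker M$ is nondegenerate with one negative direction. It is therefore positive definite on the orthogonal complement of $\one$.
\end{proof}

\section{Almost every projective image is rigid}

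In this section we verify the hypothesis of Lemma \ref{lemma:projective} and prove the main theorems. Let $S_\epsilon$ be the form \eqref{eq:form} for the apexes $z_f = -\epsilon \Pi n_f$. At $\epsilon = 0$ all apexes are at the origin. We show that $S_0$ is semidefinite, and that the derivative of $S_\epsilon$ is definite on the kernel of $S_0$, modulo trivial flexes.

We begin by choosing coordinates. Take a plane which meets the interior of $P$ and contains no vertex. It cuts $P$ in a convex polygon. Take a point inside this polygon which is on no line through two of its vertices. After an isometry, we may assume that the point is the origin and the plane is $H$.

The first computation repeats the cancellation in Theorem \ref{thm:isotropic}, but now the second flex changes from one facet to the next. The two terms of an edge no longer cancel, and their sum is governed by $M$.

\begin{lemma}
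    \label{lemma:defect}
    Let $u$ be a flex of $P$ and let $x_i = \ip{u_i}{p_i}$. Then for every $h \in \R^V$,
    \[
        \sum_f \omega_f(u, h n_f) = -h^\top M x.
    \]
\end{lemma}

\begin{proof}
    Let $ij$, $f$ and $g$ be as in \eqref{eq:kappa}, and let $e = p_j - p_i$. The two terms of this edge add up to
    \[
        (h_j - h_i) \frac{\det(u_j - u_i,\ n_f - n_g,\ e)}{|e|^2} = -\kappa_{ij} (h_j - h_i) \ip{u_j - u_i}{p_i}.
    \]
    Here we used \eqref{eq:kappa}, the identity $(p_i \times p_j) \times e = \ip{p_i}{e} e - |e|^2 p_i$, and the equation $\ip{u_j - u_i}{e} = 0$. The last equation also gives
    \[
        \ip{u_j - u_i}{p_i} = \ip{u_j}{p_i} - x_i = x_j - \ip{u_i}{p_j}.
    \]
    So the edge contributes $\kappa_{ij} h_i \big(x_j - \ip{u_i}{p_j}\big) + \kappa_{ij} h_j \big(x_i - \ip{u_j}{p_i}\big)$. Summing over all edges and using $\sum_j \kappa_{ij} p_j = \mu_i p_i$, we obtain
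    \[
        \sum_i h_i \Big( \sum_{j \sim i} \kappa_{ij} x_j - \mu_i x_i \Big) = -h^\top M x. \qedhere
    \]
\end{proof}

Next we differentiate this identity with respect to the position of the origin.

\begin{lemma}
    \label{lemma:derivative}
    Let $u$ be a flex with $\ip{u_i}{p_i} = 0$ for all $i$. Let $b \in \R^3$ and $y_i = \ip{u_i}{b}$. Then for every $h \in \R^V$,
    \[
        \sum_f \ip{n_f}{b}\, \omega_f(u, h n_f) = h^\top M y.
    \]
    In particular, $\one^\top M y = 0$.
\end{lemma}

\begin{proof}
    For small $t$, the translate $P - tb$ contains the origin in its interior. It has the same flexes and the same forms $\omega_f$ as $P$. Its normal vectors are $n_f / (1 - t \ip{n_f}{b})$, and its matrix $M_t$ depends continuously on $t$. Since $\ip{u_i}{p_i - tb} = -t y_i$, Lemma \ref{lemma:defect} gives
    \[
        \sum_f \frac{\omega_f(u, h n_f)}{1 - t \ip{n_f}{b}} = t\, h^\top M_t\, y.
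    \]
    The derivative at $t = 0$ is the desired identity. For $h = \one$, every $\omega_f(u, h n_f)$ is zero.
\end{proof}

The following lemma is the reason for our choice of coordinates.

\begin{lemma}
    \label{lemma:linear}
    Let $u$ be a flex with $\ip{u_i}{p_i} = 0$ for all $i$. If $\ip{u_i}{e_1}$ and $\ip{u_i}{e_2}$ are linear, then $u$ is trivial.
\end{lemma}

\begin{proof}
    We have $\Pi u_i = L p_i$ for a linear map $L : \R^3 \to H$. Each vertex of the polygon $P \cap H$ has the form $q = \alpha p_i + \beta p_j$ for an edge $ij$. Since $q \in H$,
    \[
        \ip{Lq}{q} = \ip{\alpha u_i + \beta u_j}{\alpha p_i + \beta p_j} = \alpha \beta \big( \ip{u_i}{p_j} + \ip{u_j}{p_i} \big) = 0.
    \]
    There are at least three such vertices, and they lie on distinct lines through the origin. So the quadratic form $\ip{Lq}{q}$ vanishes on all of $H$, and the restriction of $L$ to $H$ is skew symmetric. Hence $L = \Pi A$ for a skew symmetric $3 \times 3$ matrix $A$. Now $u_i - A p_i$ is a multiple of $e_3$ and is orthogonal to $p_i$. Since $p_i \notin H$, it is zero.
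\end{proof}

\begin{lemma}
    \label{lemma:nondegenerate}
    For all sufficiently small $\epsilon > 0$, the kernel of $S_\epsilon$ is the space of trivial flexes.
\end{lemma}

\begin{proof}
    By Lemma \ref{lemma:symmetric}, we may regard $S_\epsilon$ as a smooth family of symmetric forms on the space $W$ of flexes modulo trivial flexes. Let $K \subset W$ be the kernel of $S_0$, and let $S'$ be the derivative of the family at $\epsilon = 0$.

    First we show that $S'$ is positive definite on $K$. Let $u$ be a flex and $x_i = \ip{u_i}{p_i}$. Lemma \ref{lemma:defect} with $h = \one$ and $h = x$ gives
    \[
        \one^\top M x = 0, \qquad S_0(u, u) = -x^\top M x.
    \]
    If $u$ represents an element of $K$, then $x$ is linear by Lemma \ref{lemma:lorentz}, say $x_i = \ip{t}{p_i}$. After subtracting the translation $t$ from $u$, we may assume that $x = 0$. Let $y^k_i = \ip{u_i}{e_k}$. Then
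    \[
        h_f(u) = \frac{\epsilon}{1 + \epsilon |\Pi n_f|^2} \big( \ip{n_f}{e_1} y^1 + \ip{n_f}{e_2} y^2 \big),
    \]
    and Lemma \ref{lemma:derivative} gives
    \[
        S'(u, u) = \sum_{k=1}^2 \sum_f \ip{n_f}{e_k}\, \omega_f(u, y^k n_f) = (y^1)^\top M y^1 + (y^2)^\top M y^2.
    \]
    The same lemma shows that $\one^\top M y^k = 0$. By Lemma \ref{lemma:lorentz}, we have $S'(u, u) \geq 0$, and equality forces $y^1$ and $y^2$ to be linear. In that case $u$ is trivial by Lemma \ref{lemma:linear}.

    Now suppose that $S_{\epsilon_m}$ is degenerate on $W$ for a sequence of positive numbers $\epsilon_m \to 0$. Fix a norm on $W$ and choose unit vectors $u^m$ in the kernels. After passing to a subsequence, they converge to a unit vector $u \in K$. By symmetry, $S_0(u, u^m)$ and $S_{\epsilon_m}(u, u^m)$ both vanish. Therefore
    \[
        0 = \frac{S_{\epsilon_m}(u, u^m) - S_0(u, u^m)}{\epsilon_m} \longrightarrow S'(u, u) > 0,
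    \]
    which is a contradiction.
\end{proof}

We can now prove the main results, starting with the stronger one.

\begin{customthm}{\ref{thm:projective}}
    For every convex polytope $P$ of dimension $d \geq 3$, there is a nonzero polynomial $\Phi$ such that $T(P)$ is first-order rigid whenever $T$ is admissible and $\Phi(T) \neq 0$.
\end{customthm}

\begin{proof}
    First we find one admissible $T$ for which $T(P)$ is first-order rigid. Suppose $d = 3$. By Lemmas \ref{lemma:symmetric} and \ref{lemma:nondegenerate}, the hypothesis of Lemma \ref{lemma:projective} holds. So such matrices exist, and they can be taken arbitrarily close to the identity.

    Suppose $d \geq 4$, and list the $3$-faces $F_1, \dotsc, F_m$. Assume that $F_1, \dotsc, F_{k-1}$ are already first-order rigid. By the case $d = 3$, there are projective transformations of the affine span of $F_k$, arbitrarily close to the identity, which make $F_k$ first-order rigid. Such a transformation is a linear map of the span of the vectors $\hat p_i$, $i \in F_k$, and we extend it to $\R^{d+1}$ by the identity on a fixed complement. If it is close enough to the identity, then it is admissible, and $F_1, \dotsc, F_{k-1}$ stay first-order rigid because the condition in Lemma \ref{lemma:rank} is open. After $m$ steps all $3$-faces are first-order rigid, and Lemma \ref{lemma:faces} applies.

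    In either case, one of the minors in Lemma \ref{lemma:rank} is nonzero at some $T(P)$. This minor is a rational function of $T$, and we take $\Phi$ to be its numerator.
\end{proof}

\begin{customthm}{\ref{thm:generic}}
    Let $P$ be a convex polytope of dimension $d \geq 3$. The first-order rigid realizations are open and dense in $\calR(P)$. The other realizations lie in an algebraic set, defined over $\mathbb{Q}$, which contains no irreducible component of the Zariski closure of $\calR(P)$.
\end{customthm}

\begin{proof}
    Let $Y$ be the common zero set of the minors in Lemma \ref{lemma:rank}. The first-order rigid realizations form the relatively open set $\calR(P) \smallsetminus Y$. Theorem \ref{thm:projective} applies to every realization, and $\Phi$ is nonzero at matrices arbitrarily close to the identity. So this set is dense in $\calR(P)$, and it has the same Zariski closure as $\calR(P)$. If $Y$ contained an irreducible component of that closure, then $\calR(P) \smallsetminus Y$ would lie in the union of the other components, which is impossible.
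\end{proof}

\section{Final remarks}

\subsection{}
Theorem \ref{thm:projective} is false for affine transformations, since every parallelepiped can be sheared. It is also false for $d = 2$, since every convex polygon with more than three sides can be deformed. Note that the matrix $G_0$ in Lemma \ref{lemma:projective} corresponds to sending the plane $H$ to infinity. This plane cuts through $P$, so the transformation at which we verify rigidity is not admissible. Still, the coefficients of $\Phi$ lie in the field generated by the coordinates of $P$. So any admissible $T$ whose entries are algebraically independent over this field gives a rigid polytope.

\subsection{}
The same proof applies in the sphere $S^3$. The computation in Lemma \ref{lemma:projective} identifies the flat flexes of the spherical polytope spanned by the vectors $T \hat p_i$ with $\calF(T^{-1} (T^{-1})^\top)$. These matrices fill the open cone of positive definite matrices, and $Z$ is a proper algebraic set. So a generic projective image of a convex spherical $3$-polytope is first-order rigid. By polarity, a generic projective image also has no nontrivial first-order deformation which preserves its dihedral angles. This is a generic form of Stoker's problem in $S^3$, where Schlenker showed in \cite{Sch} that the statement fails without genericity. For the hyperbolic and Euclidean cases see \cite{MM}.

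\subsection{}
\label{sub-stress}
Join the origin by bars to all vertices of $P$. A \textit{stress} on this framework consists of numbers $\sigma_{ij} = \sigma_{ji}$ on the edges and $\alpha_i$ on the new bars, with
\[
    \sum_{j \sim i} \sigma_{ij} (p_j - p_i) = \alpha_i p_i \quad \text{for all } i.
\]
The strong stress-flex conjecture of \cite{CGTW} states that $\sum_i \alpha_i u_i = 0$ for every stress and every flex with $\ip{u_i}{p_i} = 0$ for all $i$. It is posed for polytopes of any dimension, and also for nonconvex surfaces. It was proved in \cite{PPW} for convex polytopes with one distinguished stress. For $d = 3$ this stress is $\sigma = \kappa$, $\alpha = M \one$, and the statement is the last claim of Lemma \ref{lemma:derivative}. For arbitrary stresses the answer depends on the dimension. Part (i) below uses the classical relation between flexes and parallel redrawings, see e.g. \cite{CW}.

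\begin{proposition}
    \label{prop:stress-flex}
    \begin{enumerate}
        \item[(i)] The strong stress-flex conjecture holds for every polyhedral $2$-sphere in $\R^3$, convex or not, whose edges have positive length and whose faces lie in planes missing the origin.
        \item[(ii)] It fails for the bipyramid over a cube in $\R^4$, with the origin at its center.
    \end{enumerate}
\end{proposition}

\begin{proof}
    For (i), define $n_f$ as before and choose vectors $r_i$ with $u_i = r_i \times p_i$. For an edge $ij$, the triangle with vertices $0, p_i, p_j$ is nondegenerate, so one infinitesimal rotation gives both $u_i$ and $u_j$. Hence $r_j - r_i$ lies in the span of $p_i$ and $p_j$. The number $\ip{n_f}{r_j - r_i}$ is then the same for both faces containing $ij$, and these numbers sum to zero around each face. The surface is a sphere, so they have the form $\tau_j - \tau_i$.

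    After replacing $r_i$ by $r_i - \tau_i p_i$, each $r_j - r_i$ is parallel to $p_j - p_i$. So for every $b \in \R^3$, the vectors $v_i = b \times r_i$ form a flex, and $\ip{v_i}{p_i} = \ip{b}{u_i}$. Therefore
    \[
        \sum_i \alpha_i \ip{b}{u_i} = \sum_i \ip{v_i}{\alpha_i p_i} = -\sum_{\text{edges } ij} \sigma_{ij} \ip{v_j - v_i}{p_j - p_i} = 0.
    \]

    For (ii), take the eight vertices $(\xi, \eta, \zeta, 0)$ with $\xi, \eta, \zeta = \pm 1$, and the two apexes $(0, 0, 0, \pm 1)$. Let $u = (-\eta\zeta, \xi\zeta, 0, 0)$ at the vertices of the cube and $u = 0$ at the apexes. This twists the top and bottom squares of the cube in opposite directions, and is a flex with $\ip{u_i}{p_i} = 0$.

    At each vertex of the cube, set $\sigma = \eta\zeta$ on both edges to the apexes and $\alpha = -2\eta\zeta$. Set all other coefficients to zero. The equilibrium condition is immediate at the vertices of the cube. It holds at the apexes because $\eta\zeta$ and $\eta\zeta \cdot (\xi, \eta, \zeta)$ both sum to zero over the cube. However, $\sum_i \alpha_i u_i = (16, 0, 0, 0)$.
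\end{proof}

\end{document}
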